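# Hölder continuity for a stochastic wave equation in high dimensions: the non-affine case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic wave equation in spatial dimension $d\ge4$, driven by a multiplicative Gaussian noise that is white in time and has spatial covariance $|x|^{-\beta}$, $0<\beta<2$. In these dimensions, continuity of the paths has been known only for an affine noise coefficient. For smooth Lipschitz coefficients and smooth initial conditions, we prove that on every ball the solution is jointly Hölder continuous, of any order less than $(2-\beta)/2$, up to an almost surely positive stopping time. The exponent is optimal, and for general systems the stopping time cannot be removed. The theorem comes from an approximation result in Hölder norm. Its proof freezes the low frequencies of the noise and compensates for the resulting loss of stationarity by a Sobolev inequality in a translation variable.

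**Keywords:** approximating schemes; high dimensions; Hölder continuity; stochastic wave equation; Wiener chaos

## 1. Introduction

Fix $d\ge4$ and $m\ge1$. This article concerns the sample paths of the solution to

$$
\begin{aligned}
&\Big(\frac{\partial^2}{\partial t^2}-\Delta\Big)u(t,x)=\sigma(u(t,x))\dot M(t,x)+b(u(t,x)),\qquad t>0,\ x\in\mathbb R^d,\\
&u(0,x)=v_0(x),\qquad \partial_tu(0,x)=\tilde v_0(x).
\end{aligned}\tag{1.1}
$$

Here $u$ takes values in $\mathbb R^m$, $\sigma,b:\mathbb R^m\to\mathbb R^m$, and $\dot M$ is a real centred Gaussian noise with

$$
\mathbb E\big(\dot M(t,x)\dot M(r,y)\big)=\delta_0(t-r)\,|x-y|^{-\beta},\qquad 0<\beta<2 .
$$

Throughout, $\eta=(2-\beta)/2$.

Let $G(t)$ be the fundamental solution of the wave equation. It is supported in $\{|x|\le t\}$ and has Fourier transform $\sin(t|\xi|)/|\xi|$. Let $w$ solve (1.1) with $\sigma=b=0$. By a solution to (1.1) we mean a predictable field $u$ such that $\mathbb E|u|^2$ is integrable on bounded subsets of $[0,\infty)\times\mathbb R^d$ and, for all $t$ and $\phi\in C_c^\infty(\mathbb R^d)$, almost surely,

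$$
\begin{aligned}
\langle u(t),\phi\rangle=\langle w(t),\phi\rangle&+\int_0^t\!\!\int_{\mathbb R^d}[G(t-r)\star\phi](y)\,\sigma(u(r,y))\,M(dr,dy)\\
&+\int_0^t\langle b(u(r)),G(t-r)\star\phi\rangle\,dr .
\end{aligned}\tag{1.2}
$$

For Lipschitz coefficients, function-valued solutions were constructed in every dimension in [7, 16]. Conus and Dalang [5] constructed a random field solution. Their field is a mean square limit of integrals against mollifications of $G$, so it also satisfies (1.2).

For a closed ball $K\subset\mathbb R^d$, define the stopping time $\tau_K$ as the supremum of the times $t$ with the following property: $u$ agrees almost everywhere on $[0,t]\times K$ with a function that is Hölder continuous of every order $\rho<\eta$. Our main result is as follows.

**Theorem 1.1.** *Assume that*

- (h1) *$\sigma$ and $b$ are of class $C^\infty$ and globally Lipschitz;*
- (h2) *$v_0$ and $\tilde v_0$ are of class $C^\infty$.*

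*Let $K$ be a closed ball. Then $\tau_K>0$ almost surely. Moreover, if $b=0$ and $\sigma$ is replaced by $\varepsilon\sigma$, then for every $T>0$, $\mathbb P(\tau_K>T)\to1$ as $\varepsilon\to0$.*

The exponent $\eta$ cannot be improved, even for constant $\sigma$ (see [5]). On a torus we also prove convergence of Galerkin approximations in Hölder norm, and a continuation criterion: the optimal regularity persists for as long as any Hölder norm, of however small an order, remains bounded (Theorem 2.1).

In dimensions $d\le3$, Hölder continuity is well understood; see [9, 12, 15], and [13] for recent work on non-Lipschitz coefficients. These results rest on the fact that $G(t)$ is a positive measure, which fails when $d\ge4$. In high dimensions, [5] uses spatial stationarity to control second moments for every Lipschitz $\sigma$. Higher moments and Hölder continuity are obtained there only for affine $\sigma$, through an explicit series of iterated integrals. For general $\sigma$, the paths have Sobolev regularity $H^\gamma_{\rm loc}$ with $\gamma<\eta$ (see [8]), whereas Sobolev's embedding would require $\gamma>d/2$. To our knowledge, continuity for a non-affine $\sigma$ has remained open in every dimension $d\ge4$, even for short times.

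Theorem 1.1 answers this question locally in time for smooth coefficients. Under its hypotheses one cannot always have $\tau_K=\infty$. Indeed, Tao [18] found, for $d=11$ and $m=2$, a smooth $b$ with bounded derivatives for which a smooth solution with $\sigma=0$ blows up, and bounded solutions of that system stay smooth. We do not decide whether $\tau_K=\infty$ for scalar equations or for non-degenerate $\sigma$. Nor do we treat coefficients that are merely Lipschitz, or prove finiteness of higher moments without localization.

A related method is that of Delgado-Vences and Sanz-Solé [10], which builds on [9]. In their three-dimensional problem, the initial conditions destroy stationarity. They replace it by localized estimates of fractional Sobolev norms, uniform along a sequence of regularized equations, followed by Sobolev's embedding. Increments of $G$ are moved onto the integrand and the covariance.

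We also combine localized estimates with Sobolev's embedding, but here stationarity is given up on purpose. To estimate the solution at frequency $Q$, we condition on the frequencies of the noise below $L=Q^\kappa$, with $\kappa$ small. Translations pass through $G$ to the integrand and the noise, and the conditional law of the remaining frequencies is unaffected by them. A Sobolev inequality in the translation variable then turns spatial averages of conditional second moments into pointwise bounds, at the cost of a power of $L$. To reach higher moments, we show that the solution is a polynomial of bounded degree in the remaining frequencies, up to an arbitrarily high negative power of $L$.

Several ingredients are borrowed. Linearizing around the low frequencies and exploiting their independence from the high ones is a device from random data dispersive equations [1, 2, 11]. Combining invariance with Gaussian moment bounds to improve Sobolev's embedding is in the spirit of [3]. Our polynomials come from an iteration with smoothing of Nash–Moser type, controlled by the inequality of Carbery and Wright [4].

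Section 2 contains the approximation theorem, the estimate on which it rests, and the proof of Theorem 1.1. The technical lemmas are proved in Section 3.

## 2. Approximations and Hölder estimates

We work first on a torus $\mathbb T=\mathbb R^d/\lambda\mathbb Z^d$, with normalized Lebesgue measure and dual lattice $\Gamma$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb T)$, $\|\cdot\|_{C^\alpha}$ for the Hölder norm on $\mathbb T$, and $\|\cdot\|_{\rho,t}$ for the Hölder norm of order $\rho$ on $[0,t]\times\mathbb T$. Set $\langle k\rangle=(1+|k|^2)^{1/2}$.

**Hypothesis (H).**

- (H1) Conditions (h1) and (h2) hold, and $v_0,\tilde v_0$ are periodic.
- (H2) $W$ is a real Gaussian noise on $\mathbb T$, white in time, with spatial covariance $\sum_{k\in\Gamma}\mu_ke^{ik\cdot x}$, where $0\le\mu_k=\mu_{-k}\le C\langle k\rangle^{\beta-d}$.

Stopping times refer to the usual augmentation of the filtration of $W$. For $N\in\mathbb N\cup\{\infty\}$, let $G_N(t)$ be the Fourier multiplier with symbol $1_{\{|k|\le N\}}\sin(t|k|)/|k|$. Suppressing $N$ in the notation, put

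$$
\mathcal I(Z)(t)=\int_0^tG_N(t-r)[Z(r)\,dW(r)],\qquad \mathcal J(Z)(t)=\int_0^tG_N(t-r)Z(r)\,dr .
$$

We consider the equations

$$
u_N=w+\mathcal I(\sigma(u_N))+\mathcal J(b(u_N)),\tag{2.1}
$$

and write $u=u_\infty$. Define

$$
\mathcal E_{\gamma,t}(y)=\sup_{r\le t}\big(\|y(r)\|_{H^\gamma}+\|\partial_ry(r)\|_{H^{\gamma-1}}\big).
$$

By Lemma 3.1, Picard iteration and Gronwall's lemma, (2.1) has a unique global solution with continuous paths in $L^2(\mathbb T)$. For $0\le\gamma<\eta$ and $T>0$,

$$
\sup_N\mathbb E\big[\mathcal E_{\gamma,T}(u_N)^2\big]<\infty,\qquad \lim_{N\to\infty}\mathbb E\sup_{t\le T}\|u_N(t)-u(t)\|_2^2=0 .\tag{2.2}
$$

The second assertion follows from Gronwall's lemma, because the first makes the frequencies of $u-w$ above $N$ small. For finite $N$, the map $t\mapsto u_N(t)$ is continuous in every Hölder space.

**Theorem 2.1.** *Assume Hypothesis (H). There is a stopping time $\tau$, almost surely positive, with the following properties.*

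(a) *Almost surely, $\|u\|_{\rho,t}<\infty$ for all $t<\tau$ and $\rho\in(0,\eta)$.*

(b) *Almost surely on $\{\tau<\infty\}$, $\sup_{t<\tau}\|u(t)\|_{C^\alpha}=\infty$ for every $\alpha\in(0,1)$.*

(c) *For $t,\delta>0$ and $\rho\in(0,\eta)$, $\mathbb P(t<\tau,\ \|u_N-u\|_{\rho,t}>\delta)\to0$ as $N\to\infty$.*

(d) *Let $\tau^\varepsilon$ correspond to the coefficient $\varepsilon\sigma$. If $\tau^0>T$, then $\mathbb P(\tau^\varepsilon>T)\to1$ as $\varepsilon\to0$.*

This will be deduced from the following estimate, which improves an arbitrarily small Hölder exponent to the optimal one.

**Theorem 2.2.** *Assume Hypothesis (H). Fix $T,R,\delta>0$, $\alpha\in(0,1)$ and $\rho\in(0,\eta)$. There is a constant $C_\delta$ such that, for every $N\le\infty$ and every stopping time $\zeta\le T$ satisfying*

$$
\|u_N(t)\|_{C^\alpha}\le R\qquad\text{for all }t<\zeta,\tag{2.3}
$$

*we have $\mathbb P(\|u_N\|_{\rho,\zeta}>C_\delta)\le\delta$. The same constant can be used for all the coefficients $\varepsilon\sigma$, $0\le\varepsilon\le1$.*

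*Proof of Theorem 2.1.* We use the elementary interpolation inequality

$$
\|g\|_{\rho',t}\le C\sup_{r\le t}\|g(r)\|_2^{s}\;\|g\|_{\rho,t}^{1-s},\qquad 0<\rho'<\rho<1,\tag{2.4}
$$

where $s\in(0,1)$ and $C$ do not depend on $t$.

Fix $0<\alpha<\rho<\eta$. For $R\ge\|v_0\|_{C^\alpha}$, let

$$
\tau_R=\inf\{t:\|u(t)\|_{C^\alpha}>R\},\qquad \tau=\lim_{R\to\infty}\tau_R .
$$

The $C^\alpha$ norm is lower semicontinuous on $L^2$. Hence $\tau_R$ is a stopping time and $\|u(t)\|_{C^\alpha}\le R$ on $[0,\tau_R]$. Theorem 2.2 with $N=\infty$ gives (a).

Let $\zeta=\tau_R\wedge T$ and $\zeta_N=T\wedge\inf\{t:\|u_N(t)\|_{C^\alpha}\ge R+1\}$. By Theorem 2.2, (2.2) and (2.4),

$$
\|u_N-u\|_{\rho,\zeta\wedge\zeta_N}\to0\quad\text{in probability}.
$$

Thus, with probability tending to one, $\|u_N(t)\|_{C^\alpha}\le R+\frac12$ on $[0,\zeta\wedge\zeta_N]$. By continuity this forces $\zeta_N\ge\zeta$. Letting $R\to\infty$ proves (c).

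Next, outside an event of probability at most $\delta$, Theorem 2.2 gives

$$
\|u_N(t)-u_N(r)\|_{C^\alpha}\le CC_\delta|t-r|^{\rho-\alpha},\qquad r,t\le\zeta_N .
$$

So there is $h>0$, independent of $N$, such that

$$
\liminf_{N\to\infty}\mathbb P\big(\zeta_N\ge(\zeta+h)\wedge T\big)\ge1-\delta .
$$

Take a subsequence along which $u_N\to u$ almost surely in $C([0,T];L^2)$. With probability at least $1-\delta$, infinitely many of these events occur along the subsequence. Lower semicontinuity then gives $\tau_{R+1}\ge(\zeta+h)\wedge T$.

Since $\delta$ and $T$ are arbitrary, $\tau_{R+1}>\tau_R$ almost surely on $\{\tau_R<\infty\}$. Consequently $\tau>0$, and (b) holds for the chosen $\alpha$. By (a), the times $\tau$ obtained from two exponents in $(0,\eta)$ coincide almost surely. This proves (b) in general.

For (d), let $u^\varepsilon$ be the solution with coefficient $\varepsilon\sigma$, and take $R=1+\sup_{t\le T}\|u^0(t)\|_{C^\alpha}$. Lemma 3.1 and Gronwall's lemma give $\mathbb E\sup_{t\le T}\|u^\varepsilon-u^0\|_2^2\le C\varepsilon^2$. By Theorem 2.2 and (2.4), $\|u^\varepsilon-u^0\|_{\alpha,\tau_R^\varepsilon\wedge T}\to0$ in probability. On $\{\tau^\varepsilon_R\le T\}$ we have $\tau_R^\varepsilon<\tau^\varepsilon$, so $\|u^\varepsilon(\tau_R^\varepsilon)\|_{C^\alpha}=R$ by continuity. The probability of this event therefore tends to zero. ∎

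*Proof of Theorem 1.1.* Fix $T>0$ and $r_0$ with $K\subset\{|x|<r_0\}$. Set

$$
D=\{|x|<r_0+T\},\qquad \mathcal O=\{(t,x):0\le t\le T,\ |x|<r_0+T-t\}.
$$

Lemma 3.4 provides a period $\lambda>4(r_0+T)$ and a noise $W$ satisfying (H2) whose restriction to $D$ has the same law as that of $M$. After enlarging the probability space, we may assume that $W=M$ on $D$. To do so, complete the restriction of $M$ by an independent cylindrical Wiener process on the orthogonal complement of the corresponding Hilbert subspace. Choose smooth periodic initial conditions equal to the given ones on $D$, and let $U$ solve (2.1) with $N=\infty$.

If $\phi$ is supported in the section of $\mathcal O$ at time $t$, then $G(t-r)\star\phi$ is supported in its section at time $r$. Hence both $U$ and any solution of (1.2) satisfy

$$
y=w+\mathcal I(1_{\mathcal O}\sigma(y))+\mathcal J(1_{\mathcal O}b(y))\qquad\text{a.e. on }\mathcal O .
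$$

By Lemma 3.1 and Gronwall's lemma, this equation has a unique solution on $\mathcal O$. Its Picard iterates involve only $M$, so exhausting space-time by such cones also gives existence and uniqueness for (1.2).

We conclude that $u=U$ on $\mathcal O$, and $\tau_K\ge\tau\wedge T>0$. When $b=0$ we have $\tau^0=\infty$, so the last assertion follows from Theorem 2.1(d), with $T+1$ in place of $T$. ∎

It remains to prove Theorem 2.2. From now on, $N$ and a stopping time $\zeta$ satisfying (2.3) are fixed, and we write $u$ for $u_N$. No constant will depend on $N$, $\zeta$ or $\varepsilon\in[0,1]$.

For $L\ge2$, split $W=W'+W''$, where $W'$ contains the frequencies $|k|\le L$. Correspondingly, $\mathcal I=\mathcal I'+\mathcal I''$. We realize the two independent noises on a canonical product space $\Omega'\times\Omega''$. The symbols $\mathbb P''$ and $\mathbb E''$ denote integration over $\Omega''$ only.

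Rotating the pairs of Brownian motions attached to the frequencies $\pm k$ defines a group $(\pi_a)_{a\in\mathbb T}$ on $\Omega''$ such that

$$
W''(t,x;\pi_a\omega'')=W''(t,x+a;\omega'').
$$

It preserves $\mathbb P''$, the filtration and each Wiener chaos. Let $\mathbb L$ be the Hilbert space of predictable fields $Z$ with $\mathbb E\int_0^T\|Z(t)\|_2^2dt<\infty$. On $\mathbb L$ we define the unitary operators

$$
(T_aZ)(t,x,\omega',\omega'')=Z(t,x+a,\omega',\pi_{-a}\omega'').
$$

They leave $W''$ unchanged and translate $W'$. A field fixed by all $T_a$ is stationary conditionally on $W'$.

We say that $Z\in\mathbb L$ has *degree at most $n$* if, for almost every $(t,x,\omega')$, the variable $Z(t,x,\omega',\cdot)$ belongs to the sum of the Wiener chaoses of order at most $n$ on $\Omega''$. We write $Z\in\mathcal P(n,\Lambda)$ if, in addition, $a\mapsto T_aZ$ is a trigonometric polynomial with frequencies $|k|\le\Lambda$. Thus $\Lambda$ measures the failure of conditional stationarity. It places no restriction on the spatial frequencies of $Z$ itself.

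Fix a real even Schwartz function $\varphi$ whose Fourier transform equals $1$ on $\{|\xi|\le1\}$ and vanishes outside $\{|\xi|\le2\}$. Put

$$
\varphi_\Lambda(a)=\Lambda^d\varphi(\Lambda a),\qquad S_\Lambda Z=\int_{\mathbb R^d}\varphi_\Lambda(a)\,T_aZ\,da .
$$

If $Z$ does not depend on $\omega''$, then $S_\Lambda Z=\varphi_\Lambda\star Z$. The properties of these objects are collected in Lemma 3.3.

**Proposition 2.3.** *For every $A>0$ there are an integer $n$ and constants $C,L_0$ with the following property. For each $L\ge L_0$ there exist a stopping time $\zeta_L\le\zeta$ and fields $\Sigma,B\in\mathcal P(n,L^3)$ such that $\|\Sigma\|_{\mathbb L}+\|B\|_{\mathbb L}\le C$ and*

$$
\mathbb P(\zeta_L<\zeta)\le2(\log L)^{-2},\tag{2.5}
$$

$$
\mathbb E\int_0^{\zeta_L}\big(\|\sigma(u(t))-\Sigma(t)\|_2^2+\|b(u(t))-B(t)\|_2^2\big)\,dt\le L^{-2A}.\tag{2.6}
$$

We first show how the proposition gives the Hölder estimate.

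*Proof of Theorem 2.2.* Choose $\rho<\rho_1<\gamma<\eta$, and then $p\ge2$ so large that

$$
\rho_2:=\rho_1-\frac{d+1}{p}>\rho .
$$

Set $\kappa=(\gamma-\rho_1)/(2d)$ and $A=d/\kappa$. Let $(P_Q)$, $Q=1,2,4,\dots$, be a smooth Littlewood–Paley decomposition on $\mathbb T$.

For large $Q$, apply Proposition 2.3 with $L=Q^\kappa$, and define

$$
y=\mathcal I(\Sigma)+\mathcal J(B),\qquad e=u-w-y .
$$

By Lemma 3.1 and (2.6), $\mathbb E[\mathcal E_{0,\zeta_L}(e)^2]\le CQ^{-2d}$. Outside an event of probability at most $CQ^{-2}$, we therefore have $\mathcal E_{0,\zeta_L}(e)\le Q^{1-d}$. Bernstein's inequality then gives

$$
\sup_{t\le\zeta_L}\big(\|P_Qe\|_\infty+Q^{-1}\|P_Q\partial_te\|_\infty\big)\le CQ^{1-d/2}\le CQ^{-1}.\tag{2.7}
$$

Let $Y$ be either $P_Qy$ or $Q^{-1}P_Q\partial_ty$. By Lemma 3.3(b), $Y\in\mathcal P(n+1,2L^3)$. Set $V^2=\mathbb E''[\mathcal E_{\gamma,T}(y)^2]$. Lemma 3.1 shows that $\mathbb EV^2\le C$, and clearly

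$$
\|Y(t)\|_{L^2(\mathbb T\times\Omega'')}\le CQ^{-\gamma}V .
$$

Lemma 3.3(d) turns this averaged bound into the pointwise bound

$$
\|Y(t,x)\|_{L^p(\Omega'')}\le CL^{3d/2}Q^{-\gamma}V .
$$

Integrate its $p$-th power in $(t,x)$. Apply Markov's inequality on $\Omega''$, and then on $\Omega'$ to ensure $V\le L$. Outside an event of probability at most $CL^{-2}$, we obtain

$$
\|Y\|_{L^p([0,T]\times\mathbb T)}\le L^{3d/2+2}Q^{-\gamma}\le Q^{-\rho_1}.\tag{2.8}
$$

Since $w$ is smooth, (2.5), (2.7) and (2.8) show that

$$
\|P_Qu\|_{L^p([0,\zeta]\times\mathbb T)}+Q^{-1}\|P_Q\partial_tu\|_{L^p([0,\zeta]\times\mathbb T)}\le CQ^{-\rho_1}\tag{2.9}
$$

outside an event of probability at most $C(\log Q)^{-2}$. These probabilities are summable over dyadic $Q$. Any finite number of initial values of $Q$ is controlled by (2.2) and Bernstein's inequality. Hence, with probability at least $1-\delta$, (2.9) holds for all $Q$, with a constant depending on $\delta$.

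The rest is Sobolev's embedding. By Bernstein's inequality, (2.9) bounds the norms of $P_Qu$ and $Q^{-1}P_Q\partial_tu$ in $L^p([0,\zeta];L^\infty)$ by $CQ^{-\rho_1+d/p}$. Therefore,

$$
\sup_{t\le\zeta}\|P_Qu(t)\|_\infty^p\le\|P_Qv_0\|_\infty^p+p\int_0^\zeta\|P_Qu\|_\infty^{p-1}\|P_Q\partial_tu\|_\infty\,dt\le CQ^{-p\rho_2}.
$$

By Hölder's inequality in time and Bernstein's inequality in space, for $r,t\le\zeta$,

$$
|P_Qu(t,x)-P_Qu(r,x')|\le CQ^{-\rho_2}\big[(Q|t-r|)^{1-1/p}+Q|x-x'|\big].
$$

As $\rho<1-1/p$, these two estimates give $\|P_Qu\|_{\rho,\zeta}\le CQ^{\rho-\rho_2}$. Summation over $Q$ ends the proof. ∎

*Proof of Proposition 2.3.* Throughout, $L$ is large, and $X\lesssim Y$ means $X\le C(\log L)^CY$. The constant $C$ may depend on the degrees involved, but not on $L$. Put

$$
c=\frac{\alpha\eta}{4d},\qquad \ell=L^{-c},
$$

and fix an integer $J\ge3$ with $cJ>A$.

*Step 1: localization and choice of a background.* Let $u'$ solve (2.1) with $W'$ in place of $W$. Lemma 3.1 and Gronwall's lemma give $\mathbb E\sup_{t\le T}\|u-u'\|_2^2\le CL^{-2\eta}$. Define

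$$
\begin{aligned}
\zeta'&=\zeta\wedge\inf\{t:\|u(t)-u'(t)\|_2\ge L^{-\eta/2}\},\\
\theta&=\inf\{t:\mathbb P''(\zeta'>t)\le(\log L)^{-2}\},\qquad \zeta_L=\zeta'\wedge\theta .
\end{aligned}
$$

Then $\mathbb P(\zeta'<\zeta)\le CL^{-\eta}$. The process $t\mapsto\mathbb P''(\zeta'>t)$ is non-increasing, right-continuous and adapted to $W'$. Hence $\theta$ is a stopping time depending only on $\omega'$, and $\mathbb P''(\zeta'>\theta)\le(\log L)^{-2}$. This proves (2.5). Moreover,

$$
\mathbb P''(\zeta_L>t)>(\log L)^{-2}\qquad\text{whenever }t<\theta .\tag{2.10}
$$

We measure errors in the seminorm

$$
\|Z\|_*^2=\mathbb E\int_0^{\zeta_L}\|Z(t)\|_2^2\,dt .
$$

Set $\Lambda_0=L^{\eta/(2d)}$, $\bar u(t)=1_{\{t<\theta\}}\,\varphi_{\Lambda_0}\star u'(t)$ and $v=u-\bar u$. For $t<\zeta_L$, by (2.3),

$$
\begin{aligned}
\|v(t)\|_\infty&\le\|u-\varphi_{\Lambda_0}\star u\|_\infty+\|\varphi_{\Lambda_0}\star(u-u')\|_\infty\\
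&\le CR\Lambda_0^{-\alpha}+C\Lambda_0^{d/2}L^{-\eta/2}\le\ell .
\end{aligned}\tag{2.11}
$$

The field $\bar u$ does not depend on $\omega''$. Thus (2.3), (2.10) and (2.11) imply $|\bar u|\le R+1$ everywhere, almost surely.

The spatial frequencies of $\bar u$ are at most $L$. By Bernstein's inequality and the chain rule, the spatial derivatives of order $s$ of $\sigma^{(j)}(\bar u)$ are bounded by $C_{j,s}L^s$. It follows that

$$
\sigma_j:=\frac1{j!}S_{L^2}\big[\sigma^{(j)}(\bar u)\big]\in\mathcal P(0,2L^2)
$$

is uniformly bounded, and differs from $\sigma^{(j)}(\bar u)/j!$ by $O(L^{-s})$ in supremum norm, for every $s$. Define the polynomial

$$
\Theta_\sigma(z)=\sum_{j<J}\sigma_j[z,\dots,z].
$$

Taylor's formula and (2.11) yield

$$
|\sigma(u)-\Theta_\sigma(v)|\le C\ell^J\qquad\text{on }\{t<\zeta_L\}.\tag{2.12}
$$

Define $b_j$ and $\Theta_b$ in the same way. Every estimate below for $\sigma$ also holds for $b$.

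In Steps 2–4 we start from an approximation $q\in\mathcal P(n,\Lambda)$ of $u$, with $n$ independent of $L$ and $L^2\le\Lambda\lesssim L^2$, and construct a better one.

*Step 2: truncation.* We claim that there is $z\in\mathcal P(n,2\Lambda)$ with

$$
\operatorname*{ess\,sup}_{t,x,\omega'}\|z(t,x)\|_{L^2(\Omega'')}\lesssim\ell,\qquad \|v-z\|_*\lesssim\|u-q\|_* .\tag{2.13}
$$

Let $z_0=1_{\{t<\theta\}}(q-\bar u)\in\mathcal P(n,\Lambda)$, and put $\nu(t,x,\omega')=\|z_0(t,x)\|_{L^2(\Omega'')}$. For $t<\theta$, apply Lemma 3.2(b) to the event $\{\zeta_L>t\}$. By (2.10), there is a deterministic $\Xi\lesssim1$ such that

$$
\nu\le\Xi\,\|z_01_{\{t<\zeta_L\}}\|_{L^2(\Omega'')}\le\Xi\Big(\ell+\|(u-q)1_{\{t<\zeta_L\}}\|_{L^2(\Omega'')}\Big).
$$

The second inequality uses (2.11) and the identity $z_0=v-(u-q)$ on $\{t<\zeta_L\}$. On $\{\nu>2\Xi\ell\}$, the term $\Xi\ell$ can be absorbed on the left. Squaring and integrating gives

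$$
\|z_01_{\{\nu>2\Xi\ell\}}\|_{\mathbb L}\le2\Xi\,\|u-q\|_* .\tag{2.14}
$$

The indicator is predictable and independent of $\omega''$, so multiplying by it does not raise the degree. Set

$$
z=S_\Lambda\big(z_01_{\{\nu\le2\Xi\ell\}}\big).
$$

By Lemma 3.3(c), $z\in\mathcal P(n,2\Lambda)$ and the first bound in (2.13) holds. Since $S_\Lambda z_0=z_0$, we have $z_0-z=S_\Lambda(z_01_{\{\nu>2\Xi\ell\}})$. The second bound follows from (2.14).

*Step 3: the linearization error.* On $\{t<\zeta_L\}$,

$$
|\Theta_\sigma(v)-\Theta_\sigma(z)-\sigma_1(v-z)|\le C\sum_{j=2}^{J-1}(\ell+|z|)^{j-1}|v-z| .
$$

Where $|z|\le\ell^{1/2}$, the right-hand side is at most $C\ell^{1/2}|v-z|$. Where $|z|>\ell^{1/2}$, it is at most

$$
C(1+|z|)^J\big(|z|\,\ell^{-1/2}\big)^{2J}.
$$

By (2.13) and Lemma 3.2(a), the $L^2(\Omega'')$ norm of this last expression is $\lesssim\ell^J$. Together with (2.12) and (2.13), this proves

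$$
\|\sigma(u)-\Theta_\sigma(z)-\sigma_1(v-z)\|_*\lesssim\ell^{1/2}\|u-q\|_*+\ell^J.\tag{2.15}
$$

In particular,

$$
\|\sigma(u)-\Theta_\sigma(z)\|_*\lesssim\|u-q\|_*+\ell^J .\tag{2.16}
$$

*Step 4: improvement of the approximation.* Consider the linear operator

$$
\mathcal KZ=\mathcal I'(\sigma_1Z)+\mathcal J(b_1Z).
$$

It maps $\mathcal P(n',\Lambda')$ into $\mathcal P(n',\Lambda'+3L^2)$, so it does not raise the degree. By Lemma 3.1,

$$
\mathbb E\big[1_{\{t<\zeta_L\}}\|\mathcal KZ(t)\|_2^2\big]\le C\,\mathbb E\int_0^{t\wedge\zeta_L}\|Z(r)\|_2^2\,dr .
$$

Iterating this inequality gives

$$
\|\mathcal K^jZ\|_*\le C^j(j!)^{-1/2}\|Z\|_* .\tag{2.17}
$$

Equation (2.1) reads $u=\mathcal Ku+f$, where

$$
f=w+\mathcal I'\big(\sigma(u)-\sigma_1u\big)+\mathcal I''\big(\sigma(u)\big)+\mathcal J\big(b(u)-b_1u\big).
$$

We approximate $f$ by

$$
g=S_Lw+\mathcal I'\big(\Theta_\sigma(z)-\sigma_1(\bar u+z)\big)+\mathcal I''\big(\Theta_\sigma(z)\big)+\mathcal J\big(\Theta_b(z)-b_1(\bar u+z)\big).
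$$

In $f-g$, the integrands of $\mathcal I'$ and $\mathcal J$ are controlled by (2.15). The integrand of $\mathcal I''$ is controlled by (2.16), and $\mathcal I''$ contributes the additional factor $L^{-\eta}\le\ell^{1/2}$, by (3.2). Finally, $w-S_Lw=O(L^{-s})$ for every $s$. Thus

$$
\|f-g\|_*\lesssim\ell^{1/2}\|u-q\|_*+\ell^J .
$$

Let $j_0=\lceil\log L\rceil$ and $q^+=\sum_{j<j_0}\mathcal K^jg$. By Lemma 3.3, $q^+\in\mathcal P(Jn+1,\Lambda^+)$ with $L^2\le\Lambda^+\lesssim L^2$. Furthermore,

$$
u-q^+=\sum_{j<j_0}\mathcal K^j(f-g)+\mathcal K^{j_0}u .
$$

The factor $C^{j_0}(j_0!)^{-1/2}$ decays faster than every power of $L$. Hence (2.17) and (2.2) imply

$$
\|u-q^+\|_*\lesssim\ell^{1/2}\|u-q\|_*+\ell^J .\tag{2.18}
$$

*Step 5: conclusion.* Start from $q=\bar u\in\mathcal P(0,L^2)$, for which $\|u-q\|_*\le T^{1/2}\ell$. After $2J$ applications of (2.18), we obtain $q\in\mathcal P(n,\Lambda)$ with $n$ depending only on $J$, with $\Lambda\lesssim L^2$, and with $\|u-q\|_*\lesssim\ell^J$.

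Let $z$ be associated with this $q$ by Step 2, and set $\Sigma=\Theta_\sigma(z)$, $B=\Theta_b(z)$. For large $L$, these fields belong to $\mathcal P(Jn,L^3)$. They are bounded in $\mathbb L$ by (2.13) and Lemma 3.2(a). Since $cJ>A$, (2.16) and its analogue for $b$ give (2.6). ∎

## 3. Auxiliary results

The first lemma is a periodic version of the Hilbert space estimates in [7, 8].

**Lemma 3.1.** *Assume (H2), and let $0\le\gamma<\eta$. For $Z\in\mathbb L$ and any stopping time $\zeta\le T$,*

$$
\mathbb E\big[\mathcal E_{\gamma,\zeta}(\mathcal I(Z))^2+\mathcal E_{\gamma,\zeta}(\mathcal J(Z))^2\big]\le C\,\mathbb E\int_0^\zeta\|Z\|_2^2\,dt .\tag{3.1}
$$

*The same holds with $\mathcal I'$ in place of $\mathcal I$, and*

$$
\mathbb E\big[\mathcal E_{0,\zeta}(\mathcal I''(Z))^2\big]\le CL^{-2\eta}\,\mathbb E\int_0^\zeta\|Z\|_2^2\,dt .\tag{3.2}
$$

*The constants do not depend on $N$ or $L$.*

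*Proof.* We first check that, for $L\ge1$,

$$
\sup_{\xi\in\Gamma}\sum_{|k|>L}\mu_k\langle\xi+k\rangle^{2\gamma-2}\le CL^{2\gamma-2\eta}.\tag{3.3}
$$

If $|\xi+k|>L$, the summand is at most

$$
C\big(\langle k\rangle^{2\gamma-2\eta-d}+\langle\xi+k\rangle^{2\gamma-2\eta-d}\big),
$$

and these terms have the required sum. The other terms contribute at most

$$
CL^{\beta-d}\sum_{k\in\Gamma,\ |k|\le L}\langle k\rangle^{2\gamma-2}\le CL^{\beta+2\gamma-2}=CL^{2\gamma-2\eta}.
$$

In particular, the sum over all $k\in\Gamma$ is bounded uniformly in $\xi$.

Let $|D|=\sqrt{-\Delta}$. The processes $Y^\pm(t)=\int_0^te^{\pm ir|D|}[Z\,dW]$ are continuous martingales in $H^{\gamma-1}$. By Itô's isometry,

$$
\mathbb E\|Y^\pm(\zeta)\|_{H^{\gamma-1}}^2=\mathbb E\int_0^\zeta\sum_\xi|\hat Z(r,\xi)|^2\sum_k\mu_k\langle\xi+k\rangle^{2\gamma-2}\,dr .
$$

Write $\sin((t-r)|D|)$ and $\cos((t-r)|D|)$ in terms of exponentials. The zero mode of $\mathcal I(Z)$ is the time integral of the zero mode of $Y^+$. We obtain

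$$
\mathcal E_{\gamma,\zeta}(\mathcal I(Z))\le C\sum_\pm\sup_{t\le\zeta}\|Y^\pm(t)\|_{H^{\gamma-1}} .
$$

Doob's inequality and (3.3) prove the stochastic estimates, after restricting the sum over $k$ as appropriate. The estimate for $\mathcal J$ follows from Minkowski's inequality. ∎

**Lemma 3.2.** *Let $F$ be a random vector whose components lie in the sum of the Wiener chaoses of order at most $n$.*

(a) *For $2\le p<\infty$, $\|F\|_{L^p}\le C_{n,p}\|F\|_{L^2}$.*

(b) *For any event $E$ with $\mathbb P(E)\ge\delta>0$, $\|F\|_{L^2}\le C_n\delta^{-n-1/2}\|F1_E\|_{L^2}$.*

*Proof.* Part (a) is hypercontractivity; see [14, Chapter 5]. For (b), we may assume that $n\ge1$ and that $F$ is real and nonzero. By $L^2$ approximation, we may also assume that $F$ is a polynomial in finitely many Gaussian variables. The Carbery–Wright inequality [4, Theorem 8] states that

$$
\mathbb P(|F|\le s\|F\|_{L^2})\le Cn\,s^{1/n},\qquad s>0 .
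$$

Take $s=(\delta/(2Cn))^n$. Then $|F|>s\|F\|_{L^2}$ on a subset of $E$ of probability at least $\delta/2$, which gives (b). ∎

**Lemma 3.3.** *Let $\Lambda,\Lambda'\ge1$.*

(a) *If $Z\in\mathcal P(n,\Lambda)$, $Z'\in\mathcal P(n',\Lambda')$, and $\|Z'(t,x)\|_{L^2(\Omega'')}$ is uniformly bounded, then $ZZ'\in\mathcal P(n+n',\Lambda+\Lambda')$.*

(b) *The operators $\mathcal J$, $\mathcal I'$, $\mathcal I''$ map $\mathcal P(n,\Lambda)$ into $\mathcal P(n,\Lambda)$, $\mathcal P(n,\Lambda+L)$, $\mathcal P(n+1,\Lambda)$, respectively. So do their compositions with $P_Q$ and with $P_Q\partial_t$.*

(c) *The operator $S_\Lambda$ is bounded on $\mathbb L$, and also for the norm $\operatorname{ess\,sup}_{t,x,\omega'}\|\cdot\|_{L^2(\Omega'')}$, uniformly in $\Lambda$. It maps fields of degree at most $n$ into $\mathcal P(n,2\Lambda)$, and is the identity on $\mathcal P(n,\Lambda)$.*

(d) *If $Z\in\mathcal P(n,\Lambda)$ and $2\le p<\infty$, then for almost every $(t,x,\omega')$,*

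$$
\|Z(t,x)\|_{L^p(\Omega'')}\le C_{n,p}\,\Lambda^{d/2}\,\|Z(t)\|_{L^2(\mathbb T\times\Omega'')} .
$$

*Proof.* In (a), the product belongs to $\mathbb L$ by Lemma 3.2(a). Degrees add under multiplication, and $T_a(ZZ')=(T_aZ)(T_aZ')$.

For (b), consider first the degree. Averaging $Z$ over the preceding interval of a partition gives predictable step processes of degree at most $n$ that converge to $Z$ in $\mathbb L$. For a step process, the stochastic integrals are limits of sums of products of a Fourier coefficient of the integrand with a Wiener integral. That Wiener integral is independent of $\omega''$ in the case of $\mathcal I'$, and lies in the first chaos in the case of $\mathcal I''$. The claim on degrees passes to the limit by Lemma 3.1, and is immediate for $\mathcal J$.

Next, $G_N$ commutes with translations, and $\pi_a$ preserves the measure and the filtration. Changing the space variable in the integrals therefore gives

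$$
T_a\mathcal J(Z)=\mathcal J(T_aZ),\qquad T_a\mathcal I''(Z)=\mathcal I''(T_aZ),
$$

$$
T_a\mathcal I'(Z)(t)=\int_0^tG_N(t-r)\big[T_aZ(r)\,dW'(r,\cdot+a)\big].
$$

Since $W'(r,\cdot+a)$ is a trigonometric polynomial in $a$ with frequencies at most $L$, the assertion follows. The same argument applies with the multipliers $P_QG_N$ and $P_Q\partial_tG_N$.

For (c), $T_a$ preserves degrees and

$$
\|T_aZ(t,x)\|_{L^2(\Omega'')}=\|Z(t,x+a)\|_{L^2(\Omega'')}.
$$

The bounds follow from Minkowski's inequality. The operator $S_\Lambda$ multiplies the $k$-th Fourier coefficient of $a\mapsto T_aZ$ by $\hat\varphi(k/\Lambda)$, which gives the other claims.

For (d), fix $(t,\omega')$ and set $Z^\flat(x)(\omega'')=Z(t,x,\omega',\pi_{-x}\omega'')$. Then $(T_aZ)^\flat(x)=Z^\flat(x+a)$. Hence $Z^\flat$ is an $L^2(\Omega'')$-valued trigonometric polynomial with at most $C\Lambda^d$ terms. The Cauchy–Schwarz inequality and Parseval's identity give

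$$
\sup_x\|Z^\flat(x)\|_{L^2(\Omega'')}\le C\Lambda^{d/2}\|Z^\flat\|_{L^2(\mathbb T\times\Omega'')}.
$$

The variables $Z^\flat(x)$ and $Z(t,x,\omega',\cdot)$ have the same law, so Lemma 3.2(a) completes the proof. ∎

The last lemma embeds the Riesz covariance, locally and exactly, in a periodic one. Embeddings of this kind are used in the simulation of Gaussian fields; see [17].

**Lemma 3.4.** *For every $\varrho>0$ and all sufficiently large $\lambda$, there are weights $(\mu_k)_{k\in\Gamma}$ satisfying (H2) such that the distribution $\sum_k\mu_ke^{ik\cdot x}$ equals $|x|^{-\beta}$ on $\{|x|<\varrho\}$.*

*Proof.* By scaling, take $\varrho=1$. Let $\psi(x)=(1-|x|)_+^{d+2}$. Askey's theorem states that $(1-|x|)_+^j$ is positive definite on $\mathbb R^d$ for integers $j\ge\lfloor d/2\rfloor+1$ (see [19, Chapter 6]). Also $\psi\in W^{d,1}(\mathbb R^d)$. Hence

$$
0\le\hat\psi(\xi)\le C\langle\xi\rangle^{-d}.
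$$

By homogeneity, there is $c_0>0$ such that

$$
|x|^{-\beta}=c_0\int_0^\infty\psi(yx)\,y^{\beta-1}\,dy .
$$

For $|x|\le1$, the function $y\mapsto\psi(yx)$ is a polynomial of degree at most $d+2$ on $[0,1]$. Gaussian quadrature for the measure $c_0y^{\beta-1}dy$ on $[0,1]$ provides finitely many nodes $y_i\in(0,1)$ and weights $a_i>0$ that integrate all such polynomials exactly. Therefore

$$
f(x)=c_0\int_1^\infty\psi(yx)\,y^{\beta-1}\,dy+\sum_ia_i\psi(y_ix)
$$

has compact support and equals $|x|^{-\beta}$ for $|x|\le1$. Moreover,

$$
0\le\hat f(\xi)\le C\int_1^\infty y^{\beta-1-d}\langle\xi/y\rangle^{-d}\,dy+C\langle\xi\rangle^{-d}\le C\langle\xi\rangle^{\beta-d}.
$$

For large $\lambda$, the periodization of $f$ agrees with $f$ on the unit ball. Its Fourier coefficients $\mu_k=\lambda^{-d}\hat f(k)$ have the required properties. ∎
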